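\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}

\begin{document}
\title{The distribution of the intersection\\ of two hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two weighted $k$-uniform hypergraphs are placed at random on the same $n$ vertices. When is their intersection asymptotically normal, and how large is it on average? Assuming only that individual vertices are negligible, we give an explicit necessary and sufficient condition for normality, valid for every $k$ and, more generally, for every permutation statistic of bounded degree. We also determine the expected absolute value of the intersection up to a constant factor. This answers two questions of Bollob\'as and Scott.
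\end{abstract}

\section{Introduction}\label{intro}

The combinatorial central limit theorem concerns the sum $\sum_x w(x)u(\pi x)$ formed when two real sequences are matched up by a random permutation $\pi$. It goes back to Wald and Wolfowitz \cite{WW44}, and it underlies the theory of rank tests and of sampling from finite populations. It reached its final form in 1961, when H\'ajek \cite{H61} found a necessary and sufficient condition for the sum to be asymptotically normal.

The corresponding problem for graphs, raised by Daniels \cite{D44}, is just as old. For hypergraphs it was posed by Bollob\'as and Scott \cite{BS15}. Given weighted $k$-uniform hypergraphs $w,u:[n]^{(k)}\to\R$ and a permutation $\pi$, they studied the {\em intersection}
$$\langle w_\pi,u\rangle=\sum_{e\in[n]^{(k)}}w(e)u(\pi e),$$
and proved lower bounds both for its largest deviation from the mean and for $\E|\langle w_\pi,u\rangle|$. They asked whether there is a central limit theorem for $k\ge3$, and whether $\E|\langle w_\pi,u\rangle|$ can be found up to a constant factor. (For progress on their other questions, see Luong-Le, Tran and Yang \cite{LTY} and Yang and Zeng \cite{YZ}.)

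Our purpose is to answer both questions, and in doing so to extend H\'ajek's theorem to every $k$. Suppose that no single vertex accounts for a positive fraction of the variance. We shall see that there are just two obstructions to normality:
\begin{itemize}
\item a rare coincidence between a few vertices of $w$ and a few vertices of $u$ may have a large effect;
\item $w$ and $u$ may both correlate with products of two hypergraphs, of uniformities $j$ and $i-j$, for the same $i$ and $j$.
\end{itemize}
The first can be seen in the intersection of two perfect matchings, which has a Poisson limit. The second can be seen in the intersection of two copies of $K_{n/2,n/2}$, which has a $\chi^2$ limit.

We describe earlier work in Section \ref{back} and state our results in Section \ref{results}. Section \ref{tools} collects some tools, and Section \ref{kernels} establishes the basic properties of harmonic kernels. In Section \ref{model} we compare a random permutation with a Gaussian matrix, and in Section \ref{trans} we examine the effect of transpositions. The central limit theorem is proved in Section \ref{proofs1} and the formula for the expectation in Section \ref{proofs2}. Section \ref{conc} lists some open problems.

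\subsection{Limit theorems for permutation statistics}\label{back}

For $k=1$, Hoeffding \cite{H51} treated general sums $\sum_x a(x,\pi x)$, and Motoo \cite{M57} showed that a condition of Lindeberg type implies normality. H\'ajek \cite{H61} proved that, for a pair of sequences whose individual terms are negligible, this condition is also necessary (see also Robinson \cite{R72}).

For $k=2$ there are many sufficient conditions and error bounds: see Barbour and Eagleson \cite{BE86}, Pham, M\"ocks and Sroka \cite{PMS89}, Zhao, Bai, Chao and Liang \cite{ZBCL97}, Barbour and Chen \cite{BC05} and, recently, Liu, Shao and Xu \cite{LSX}. F\'eray \cite{F18} gave a general sufficient condition in terms of weighted dependency graphs. As far as we know, no necessary and sufficient condition has been found for any $k\ge2$.

For polynomials in independent random variables, the closest results are the invariance principles of Rotar' \cite{R79} and of Mossel, O'Donnell and Oleszkiewicz \cite{MOO10}, and de Jong's fourth moment theorem \cite{J90}. That theorem concerns a single degenerate component, and its converse needs an assumption on fourth moments. Here we allow components of different orders, and assume nothing about moments above the second.

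\subsection{Results}\label{results}

Throughout, $k$ is fixed, $\pi\in S_n$ is uniformly random, and limits are taken as $n\to\infty$.

A weighting $v$ of the $i$-sets is {\em harmonic} if $\sum_{x\notin T}v(T\cup\{x\})=0$ for every $(i-1)$-set $T$. For $n\ge2k$, every weighted $k$-uniform hypergraph can be written uniquely as
$$w(e)=\sum_{i=0}^k\ \sum_{S\in e^{(i)}}w_i(S),$$
where $w_i$ is harmonic and $w_0$ is the density $d(w)$. This is the standard orthogonal decomposition, used in \cite[Section 6]{BS15}, and it gives
\begin{equation}\label{levels}
\langle w_\pi,u\rangle=\sum_{i=0}^k\binom{n-2i}{k-i}\langle (w_i)_\pi,u_i\rangle .
\end{equation}
The terms with $i\ge1$ are uncorrelated and have mean $0$. Let $\sigma_i^2$ be the variance of the $i$th term, which is of order $n^{2k-3i}\|w_i\|_2^2\|u_i\|_2^2$, and let $\sigma^2=\sum_i\sigma_i^2$. Passing to a subsequence, we may suppose that each ratio $\sigma_i/\sigma$ converges. We call $i$ {\em significant} if the limit is positive.

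We need two parameters of a nonzero weighting $v$ of the $i$-sets. For $1\le j\le i$, define a probability distribution on the $j$-sets by
$$\mu_v(A)=\sum_{S\supset A}v(S)^2\Big/\binom ij\|v\|_2^2 .$$
For $1\le j<i$, consider the matrix indexed by $j$-sets $A$ and $(i-j)$-sets $B$ with entries $v(A\cup B)/\|v\|_2$ (or $0$, if $A$ meets $B$). Let $\lambda_j(v)$ be its operator norm.

\begin{theorem}\label{main}
Let $w,u$ be sequences of weighted $k$-uniform hypergraphs on $[n]$ with $\sigma>0$. Suppose that $\max_x\mu_{w_i}(\{x\})\to0$ and $\max_x\mu_{u_i}(\{x\})\to0$ for every significant $i$. Then
$$\frac{\langle w_\pi,u\rangle-\E\langle w_\pi,u\rangle}{\sigma}\to N(0,1)$$
in distribution if and only if the following hold for every significant $i$.
\begin{itemize}
\item[(i)] For $1\le j\le i$, we have $n^j\mu_{w_i}(A)\mu_{u_i}(B)\to0$ in probability, where $A$ and $B$ are independent $j$-sets with distributions $\mu_{w_i}$ and $\mu_{u_i}$.
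\item[(ii)] For $1\le j<i$, we have $\lambda_j(w_i)\lambda_j(u_i)\to0$.
\end{itemize}
\end{theorem}

For $k=1$ this is H\'ajek's theorem. The assumption on single vertices follows from (i), but is needed for the converse. For instance, if $k=1$ and $w$ is the indicator of a vertex, then the intersection is just a random value of $u$, which may happen to be normal.

Call an unweighted $k$-uniform hypergraph $G$ a {\em design} if all $(k-1)$-sets lie in the same positive number of edges. Write $\lambda_j(G)=\lambda_j(\one_G-d(G))$.

\begin{corollary}\label{designs}
Let $k\ge2$, and let $G,H$ be sequences of designs on $[n]$ of density at most $1/2$. Their intersection, standardized to have mean $0$ and variance $1$, converges to $N(0,1)$ if and only if $e(G)e(H)/n^k\to\infty$ and $\lambda_j(G)\lambda_j(H)\to0$ for $1\le j<k$.
\end{corollary}

For two regular graphs, the conditions say that $e(G)e(H)$ is much larger than both $n^2$ and $\lambda(G)^2\lambda(H)^2$, where $\lambda$ is the largest nontrivial eigenvalue in absolute value.

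Theorem \ref{main} is a case of a result on general statistics, which also covers directed hypergraphs, tournaments and pattern counts. A function on $S_n$ has {\em degree at most $k$} if it is a polynomial of degree at most $k$ in the indicators $\one(\pi x=y)$.

A {\em kernel of order $i$} is a real function $a(x,y)$ of $x,y\in[n]^i$. We say that the {\em row variable} $x_l$ and the {\em column variable} $y_l$ make up {\em slot} $l$. Write $[n]_i$ for the set of $i$-tuples with distinct entries. A kernel is {\em proper} if it vanishes outside $[n]_i\times[n]_i$, {\em symmetric} if it is invariant under permutations of the slots, and {\em balanced} if summing over any one variable gives $0$. It is {\em harmonic} if it has all three properties. Put
$$X_a(\pi)=n^{i/2}\sum_{x\in[n]_i}a(x,\pi x).$$
We show in Section \ref{kernels} that, for large $n$, every $X$ of degree at most $k$ can be written uniquely as $\E X+X_{a_1}+\dots+X_{a_k}$, where $a_i$ is harmonic of order $i$. We call these the {\em kernels of $X$}.

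Let $\|a\|$ be the $\ell_2$ norm of $a$. For a set $J\subset[i]$ of slots, the {\em load} of $a$ at $(x_J,y_J)$ is
$$b_a(x_J,y_J)=n^{|J|}\sum_{x_{J^c},\,y_{J^c}}a(x,y)^2 .$$
It measures the variance that is created when $\pi$ happens to map $x_J$ to $y_J$. Set $b^*_a(x,y)=\max_{J\ne\emptyset}b_a(x_J,y_J)$. The {\em influence} $\iota(a)$ is the largest value of $\sum a(x,y)^2$ when one variable is held fixed and the others are summed. Finally, $\|a\|_{(j)}$ is the operator norm of $a$, regarded as a matrix indexed by its first $j$ and its last $i-j$ slots. Our two conditions on a sequence of kernels are
\begin{align}
&\sum_{x,y}a(x,y)^2\,\one\bigl(b^*_a(x,y)>\eps\bigr)\to0\quad\text{for every }\eps>0,\tag{L}\label{L}\\
&\|a\|_{(j)}\to0\quad\text{for }1\le j<i.\tag{S}\label{S}
\end{align}
We call a sequence of random variables $X=X_n$ {\em light} if, for every $C$ and all sufficiently large $\lambda$,
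$$\limsup_{n\to\infty}\E(|X|-\lambda)_+^2\le\lambda^{-C\lambda}.$$
Roughly speaking, its tails are thinner than those of any Poisson variable.

\begin{theorem}\label{general}
Let $X=X_n$ be a function of degree at most $k$ on $S_n$ with mean $0$ and variance $1$, whose kernels satisfy $\iota(a_i)\to0$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $X\to N(0,1)$ in distribution;
\item[(b)] $X$ is light;
\item[(c)] each of $a_1,\dots,a_k$ satisfies \eqref{L} and \eqref{S}.
\end{itemize}
\end{theorem}

Condition \eqref{L} alone is enough to identify the asymptotic distribution, whether or not it is normal. Let $(g_{xy})$ be an $n\times n$ matrix of independent standard normal variables, and for a proper symmetric kernel $a$ put
$$Z_a=\sum_{x,y}a(x,y)\,g_{x_1y_1}\cdots g_{x_iy_i}.$$

\begin{theorem}\label{gauss}
Let $a_1,\dots,a_k$ be sequences of harmonic kernels of orders $1,\dots,k$ that have bounded norms and satisfy \eqref{L}. Then, for every bounded Lipschitz function $f$,
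$$\E f(X_{a_1}+\dots+X_{a_k})-\E f(Z_{a_1}+\dots+Z_{a_k})\to0 .$$
\end{theorem}

Our last result needs no hypotheses on the weights. For a kernel $a$, define
$$N(a)=\max_\phi\sum_{x,y}a(x,y)\phi(x,y),$$
where $\phi$ runs over proper kernels with $\|\phi\|\le1$ and all loads at most $1$. For order $1$ this is an interpolation norm of the type used by Kwapie\'n and Sch\"utt \cite{KS85}. For higher orders, similar mixed norms appear in the work of Gin\'e, Lata\l a and Zinn \cite{GLZ00} on $U$-statistics. Write $w_i\otimes u_i$ for the proper kernel with values $w_i(\{x_1,\dots,x_i\})u_i(\{y_1,\dots,y_i\})$.

\begin{theorem}\label{expect}
Let $n\ge6k$ and $w,u:[n]^{(k)}\to\R$. Then, up to constant factors depending only on $k$, the quantity $\E|\langle w_\pi,u\rangle|$ equals each of
$$n^k|d(w)d(u)|+\sum_{i=1}^kn^{k-3i/2}N(w_i\otimes u_i)$$
and
$$n^k|d(w)d(u)|+\sum_{i=1}^kn^{k-i}\,\E\Bigl(\sum_{S\in[n]^{(i)}}w_i(S)^2u_i(\pi S)^2\Bigr)^{1/2}.$$
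\end{theorem}

\section{Notation and tools}\label{tools}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on $k$, and $A\asymp B$ if also $B\lesssim A$. We always assume that $n\ge6k$, and put $(n)_i=n(n-1)\cdots(n-i+1)$. Let $\beta(a)=\max b^*_a$. Fixing a row variable and summing over the column variable in the same slot, or vice versa, shows that
\begin{equation}\label{iota}
\iota(a)\le\beta(a).
\end{equation}

We use the following standard facts. First, a polynomial $p$ of degree $i$ on $\{\pm1\}^m$ satisfies (see \cite[Theorem 9.22]{O14})
\begin{equation}\label{hyper}
(\E p^2)^{1/2}\le e^i\,\E|p| .
\end{equation}
Next, let $I(a)$ denote the multiple Wiener--It\^o integral, with respect to $(g_{xy})$, of a symmetric kernel $a$ of order $i$. If $a$ is proper then $I(a)=Z_a$. For (G1) and (G2) below, see \cite{NP12}.
\begin{itemize}
\item[(G1)] Integrals of different orders are orthogonal, $\E I(a)^2=i!\|a\|^2$, and $\|I(a)\|_p\le C_{i,p}\|a\|$ for every finite $p$.
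\item[(G2)] If $v,v'$ have orders $j,j'$, then
$$I(v)I(v')=\sum_{r\ge0}r!\binom jr\binom{j'}rI(v\,\tilde\otimes_r\,v'),$$
where $v\,\tilde\otimes_r\,v'$ is obtained by contracting $r$ slots of $v$ with $r$ slots of $v'$ and symmetrizing.
\item[(G3)] (Nualart and Peccati \cite{NP05}; Peccati and Tudor \cite{PT05}.) If finitely many sequences of symmetric kernels of fixed orders satisfy \eqref{S}, and the covariances of their integrals converge, then these integrals converge jointly to a Gaussian vector. (The usual hypothesis is that the contractions tend to $0$. This follows from \eqref{S}, as a contraction has norm at most $\|a\|_{(j)}\|a\|$.)
\item[(G4)] (Lata\l a \cite{L06}, together with decoupling \cite{K87}.) If $a$ is proper and symmetric of order $i\le k$, then $\|Z_a\|_p\gtrsim p\|a\|_{(j)}$ for all $p\ge2$ and $1\le j<i$.
\end{itemize}

We also need three elementary lemmas. The first is a form of H\"older's inequality.

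\begin{lemma}\label{holder}
Let $f_1,\dots,f_q$ be nonnegative functions of finitely many variables, each of which ranges over $[n]$ and occurs in at least two of the functions. Call a variable {\em early} in the first two functions in which it occurs, and {\em late} in the others. Then
$$\sum\prod_{l=1}^qf_l\le\prod_{l=1}^q\ \max_{\rm late}\Bigl(\sum_{\rm early}f_l^2\Bigr)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $V$ be the set of early variables of $f_q$. Each occurs in exactly one other function, so $V$ is partitioned into sets $V_l$, $l<q$, where $V_l$ consists of early variables of $f_l$. By Cauchy--Schwarz,
$$\sum_V\prod_{l\le q}f_l\le\Bigl(\sum_Vf_q^2\Bigr)^{1/2}\prod_{l<q}\Bigl(\sum_{V_l}f_l^2\Bigr)^{1/2}.$$
Bound the first factor by its maximum, and apply induction to the remaining $q-1$ factors.
\end{proof}

\begin{lemma}\label{cond}
Let $\phi$ be a proper kernel of order $i$ with $\|\phi\|^2\le K$ and $\beta(\phi)\le K$, and let $Y=n^i\sum_x\phi(x,\pi x)^2$. If $n\ge2(r+i)$, then the conditional expectation of $Y$, given the values of $\pi$ at $r$ fixed points, is at most $(r+2)^iK$. If $n\ge2iq$, then $\E Y^q\le((iq+2)^iK)^q$.
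\end{lemma}

\begin{proof}
Group the tuples $x$ according to the set $J$ of slots whose entries are among the $r$ points. There are at most $r^{|J|}$ choices of $x_J$, and each determines $\pi x_J$. The remaining entries have any prescribed images with probability at most $(2/n)^{i-|J|}$. So the conditional expectation is at most $\sum_Jr^{|J|}2^{i-|J|}K=(r+2)^iK$.

For the second assertion, expand $Y^{q-1}$. Each term depends on at most $i(q-1)$ values of $\pi$, so $\E Y^q\le(iq+2)^iK\,\E Y^{q-1}$.
\end{proof}

For an array $c=(c(x))_{x\in[n]_i}$ and an integer $t\ge1$, define the seminorm
$$\Phi_t(c)=\max_{|T|\le t}\ \sum_{v\in T}\Bigl(\sum_{x:\,x_1=v}c(x)^2\Bigr)^{1/2}.$$
Note that $\Phi_t(c)\le\sqrt t\,\|c\|$. The argument in the next lemma is adapted from \cite{BS15} and from Dinur, Friedgut, Kindler and O'Donnell \cite{DFKO07}.

\begin{lemma}\label{cube}
There is $\gamma=\gamma_k>0$ with the following property. Let $R\subset[n]$, and let $p$ be a multilinear polynomial of degree at most $i\le k$ on $\{\pm1\}^R$. For $x\in[n]_i$, let $\hat p(x)$ be the coefficient of $s_{x_1}\cdots s_{x_i}$ (or $0$ if $x\not\subset R$). Then, for all $\lambda\ge0$ and $t\ge1$,
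\begin{align}
(\gamma\|\hat p\|-\lambda)_+^2&\le\E(|p|-\lambda)_+^2,\label{cube1}\\
(\gamma\Phi_t(\hat p)-\lambda)_+^2&\le2^t\,\E(|p|-\lambda)_+^2.\label{cube2}
\end{align}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{hyper} and Jensen's inequality.

For the second, let $T\subset R$ attain the maximum in $\Phi_t(\hat p)$, and choose $T'\subset T$ uniformly at random. Regard $p$ as a polynomial in $(s_v)_{v\in T'}$, and let $p_v$ be the coefficient of the monomial $s_v$. It is a polynomial in the variables outside $T'$. Let $h_v$ be the sum of the squared coefficients of $p$ at the $i$-sets $S\ni v$, and let $h'_v$ be the part of this sum with $S\cap T'=\{v\}$. Then $\E h'_v\ge2^{-i}h_v$, and for $v\in T'$ with $h_v>0$ we have $\|p_v\|_2\ge\sqrt{h'_v}\ge h'_v/\sqrt{h_v}$. Thus, by \eqref{hyper}, we can fix $T'$ so that
$$\E\sum_{v\in T'}|p_v|\gtrsim\Phi_t(\hat p).$$

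Now fix the variables outside $T'$, and substitute $s_v=\theta\,{\rm sign}(p_v)$ for $v\in T'$. We get a polynomial in $\theta$ of degree at most $i$ with linear coefficient $\sum_v|p_v|$. By Bernstein's inequality, its modulus is at least $\sum_v|p_v|/i$ somewhere in $[-1,1]$. By multilinearity, $|p|$ is at least this large for some choice of signs $s_{T'}$. Hence $\E\max_{s_{T'}}|p|\gtrsim\Phi_t(\hat p)$. Apply Jensen's inequality, and bound the maximum by a sum of at most $2^t$ terms.
\end{proof}

\section{Harmonic kernels}\label{kernels}

We first check that a function $X$ of degree at most $k$ has a decomposition into harmonic kernels. Write $X=X_a$ with $a$ proper and symmetric of order $k$. The balanced functions on $[n]_k\times[n]_k$ form the orthogonal complement of the span of those functions that ignore some variable. A function that ignores a variable gives a statistic of degree at most $k-1$, as we see by summing over the row variable of that slot. So if $a_k$ is the orthogonal projection of $a$ onto the balanced functions, then $a_k$ is harmonic and $X-X_{a_k}$ has degree at most $k-1$. We finish by induction. Uniqueness for large $n$ follows from \eqref{var} below.

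The next lemma compares mixed moments in the two models. Its starting point is the Weingarten formula for $S_n$ (see \cite{BC10}).

\begin{lemma}\label{moments}
Let $n\ge2kq$. Let $a^1,\dots,a^q$ be harmonic kernels of orders between $1$ and $k$, with $\|a^l\|\le1$ and $\beta(a^l)\le\eps\le1$. Then
$$\E\prod_lX_{a^l}=\E\prod_lZ_{a^l}+O_{k,q}(\sqrt\eps+1/n).$$
Moreover, for any harmonic $a,a'$ of orders $i,i'\ge1$, we have $\E X_a=0$ and
\begin{equation}\label{var}
\E X_aX_{a'}=\one(i=i')\bigl(i!\,\langle a,a'\rangle+O(\|a\|\|a'\|/n)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $A=a^1\otimes\dots\otimes a^q$, a kernel with $M$ slots, say. For partitions $\sigma,\tau$ of the slots, let $A(\sigma,\tau)$ be the sum of $A(x,y)$ over all $x$ that are constant on the blocks of $\sigma$ and all $y$ that are constant on the blocks of $\tau$.

If $x$ and $y$ have the same pattern of equalities, given by a partition $\rho$ with $|\rho|$ blocks, then $\P(\pi x=y)=1/(n)_{|\rho|}$. Otherwise this probability is $0$. M\"obius inversion in the partition lattice therefore gives
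\begin{equation}\label{wein}
\E\prod_lX_{a^l}=\sum_\rho\frac{n^{M/2}}{(n)_{|\rho|}}\sum_{\sigma,\tau\ge\rho}\mu(\rho,\sigma)\mu(\rho,\tau)A(\sigma,\tau),
\end{equation}
where $\sigma\ge\rho$ means that $\sigma$ is coarser than $\rho$. As the kernels are balanced and proper, $A(\sigma,\tau)=0$ unless every block of $\sigma$ and $\tau$ has at least two slots, all from different kernels. So we may apply Lemma \ref{holder} to $|a^1|,\dots,|a^q|$, with one variable for each block of $\sigma$ and one for each block of $\tau$.

In each block of $\rho$, mark all but the first two slots. If there are $m$ marked slots and $\rho$ has $s$ singleton blocks, then $M/2-|\rho|=(m-s)/2$. Both variables of a marked slot are late. So a kernel with $j\ge1$ marked slots contributes a factor of at most $(\eps n^{-j})^{1/2}$ in Lemma \ref{holder}. A kernel with a late variable but no marked slot contributes at most $\sqrt\eps$, by \eqref{iota}. Every other kernel contributes at most $1$. It follows that each term of \eqref{wein} with a late variable is $O(\sqrt\eps)$.

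If there is no late variable, then $\sigma$ and $\tau$ are perfect matchings of the slots, and $|A(\sigma,\tau)|\le1$. The term is then $O(1/n)$ unless $\rho=\sigma=\tau$, in which case it is $A(\rho,\rho)+O(1/n)$. By Wick's formula, the sum of $A(\rho,\rho)$ over perfect matchings $\rho$ is $\E\prod_lZ_{a^l}$.

When $q\le2$ no variable is late, so the loads play no role. When $q=1$, or when $q=2$ and the orders differ, every term vanishes. This gives the last assertion.
\end{proof}

We shall need to restore harmonicity after truncating a kernel.

\begin{lemma}\label{smooth}
Let $\phi$ be a proper symmetric kernel of order $i\le k$, and let $h$ be any balanced kernel of order $i$. There is a harmonic kernel $D\phi$ such that
$$\beta(D\phi)\lesssim\beta(\phi)\quad\text{and}\quad\|D\phi-\phi\|\lesssim\|\phi-h\|+\|\phi\|/n .$$
\end{lemma}

\begin{proof}
Given $x\in[n]_i$, choose $z\in[n]_i$ disjoint from $x$ uniformly at random. For $I\subset[i]$, let $x^I$ be obtained from $x$ by replacing $x_l$ with $z_l$ for each $l\in I$. Define $y^{I'}$ in the same way, independently. On $[n]_i\times[n]_i$, put
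$$D\phi(x,y)=\sum_{I,I'\subset[i]}(-1)^{|I|+|I'|}\,\E\,\phi(x^I,y^{I'}).$$
The operator $D$ is self-adjoint, since $(x,x^I)$ and $(x^I,x)$ have the same distribution when $x$ is uniform. It annihilates every function that ignores a variable. So $D\phi$ is balanced, and it is clearly symmetric.

To bound a load, fix $(x_J,y_J)$ and choose the other entries of $x$ and $y$ at random. Given the entries of $(x^I,y^{I'})$ in the slots $J$, the remaining entries take any prescribed values with probability $O(n^{-2(i-|J|)})$. Therefore
$$\E\phi(x^I,y^{I'})^2\lesssim n^{-2(i-|J|)-|J|}\beta(\phi),$$
and the bound on $\beta(D\phi)$ follows from Jensen's inequality.

Finally, consider a term with $(I,I')\ne(\emptyset,\emptyset)$, say with $l\in I$. Let $P$ be the operator that averages the variable $x_l$ over $[n]$. Since $Ph=0$, we have $\|P\phi\|\le\|\phi-h\|$. Averaging $\phi(x^I,y^{I'})$ over $z_l$ alone gives a bounded multiple of $P\phi(x^I,y^{I'})$, minus $O(1/n)$ times a sum of fewer than $2i$ values of $\phi$, which correspond to the excluded choices of $z_l$. Now let $x,y$ be uniform. The argument of each of these values of $\phi$ either has a repeated entry or is uniform on $[n]_i\times[n]_i$. Taking mean squares, we see that the term has norm $O(\|P\phi\|+\|\phi\|/n)$.
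\end{proof}

\section{The Gaussian model}\label{model}

Lemma \ref{moments} does not by itself give Theorem \ref{gauss}, because a Gaussian polynomial of degree at least $3$ need not be determined by its moments. We get round this by expressing everything in terms of statistics that are themselves asymptotically normal. Decompositions of this kind for Gaussian polynomials are due to Kane \cite{K17} and to De and Servedio \cite{DS14}. What we must check is that the pieces remain harmonic and have small loads.

\begin{proof}[Proof of Theorem \ref{gauss}]
It suffices to prove convergence along an arbitrary nonprincipal ultrafilter, and in this proof all limits are taken along it. Call a sequence of harmonic kernels {\em regular} if $\|a\|$ is bounded and $\beta(a)\to0$, and {\em primitive} if it also satisfies \eqref{S}.

We may assume that each $a_i$ is regular. Indeed, by \eqref{L} there are $\eps_n\to0$ such that $\phi=a_i\one(b^*_{a_i}\le\eps_n)$ satisfies $\|\phi-a_i\|\to0$. Clearly $\beta(\phi)\le\eps_n$. By Lemma \ref{smooth} with $h=a_i$, the sequence $D\phi$ is regular and $\|D\phi-a_i\|\to0$. By \eqref{var} and (G1), replacing $a_i$ by $D\phi$ changes $X_{a_i}$ and $Z_{a_i}$ by $o(1)$ in $L^2$.

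Next, let $v,v'$ be regular, and let $h$ be a contraction of $v$ with $v'$ of positive order. It is balanced. Writing $\xi,\xi'$ for the free slots and $\zeta$ for the contracted ones, we have
$$h(\xi,\xi')^2\le\Bigl(\sum_\zeta v(\xi,\zeta)^2\Bigr)\Bigl(\sum_\zeta v'(\xi',\zeta)^2\Bigr).$$
Hence $\|h\|$ is bounded and $\beta(h)\to0$. Also, the entries of $h$ with a repeated row or column have sum of squares $O(\iota(v)\|v'\|^2)=o(1)$. Applying Lemma \ref{smooth} to the proper part of the symmetrization of $h$, we find that $v\,\tilde\otimes_r\,v'$ is within $o(1)$ of a regular sequence. We denote this by $v\circ_rv'$.

Let $\mathcal A$ be the set of sequences of random variables $F$ with the following property: for every finite $p$ and every $\delta>0$, there are a polynomial $P$ and primitive sequences $v^1,\dots,v^m$ such that
$$\lim\|F-P(Z_{v^1},\dots,Z_{v^m})\|_p\le\delta .$$
By H\"older's inequality and (G1), $\mathcal A$ is an algebra. We claim that $Z_a\in\mathcal A$ for every regular $a$.

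We use induction on the order $i$ of $a$. When $i=1$, the sequence $a$ is primitive. In general, the regular sequences of order $i$, modulo null sequences, form a Hilbert space with inner product $\lim\langle a,a'\rangle$; completeness follows by the usual diagonal argument. Let $\mathcal D$ be the closed span of the sequences $v\circ_0v'$, where $v,v'$ are regular and have positive orders with sum $i$. By (G2) and induction, $Z_{v\circ_0v'}\in\mathcal A$. So by (G1) the claim holds for $a\in\mathcal D$.

It remains to show that every $a$ orthogonal to $\mathcal D$ is primitive. Suppose instead that $\lambda=\|a\|_{(j)}$ has a positive limit, and let $v,v'$ be unit singular vectors for $\lambda$. Then
$$v(\xi)=\lambda^{-1}\sum_\zeta a(\xi,\zeta)v'(\zeta).$$
So $v$ is harmonic and, by Cauchy--Schwarz, $\beta(v)\le\beta(a)/\lambda^2$. Thus $v$ is regular, and similarly so is $v'$. But $\langle a,v\circ_0v'\rangle=\lambda+o(1)$, which is a contradiction. This proves the claim.

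Now choose $P$ and primitive $v^1,\dots,v^m$ so that
$$\lim\E\Bigl(\sum_iZ_{a_i}-P(Z_{v^1},\dots,Z_{v^m})\Bigr)^2\le\delta^2 .$$
The left-hand side is a combination of mixed moments. By Lemma \ref{moments}, the same inequality holds with $X$ in place of $Z$. By (G3) and (G1), the vector $(Z_{v^l})_l$ converges with all its moments to a Gaussian vector. By Lemma \ref{moments} and the method of moments, $(X_{v^l})_l$ has the same limit. So if $f$ is bounded and $1$-Lipschitz, the difference in the theorem has a limit of modulus at most $2\delta$. As $\delta$ is arbitrary, we are done.
\end{proof}

\section{The effect of transpositions}\label{trans}

We now develop the tools for the converse. The first separates the components of a light statistic.

\begin{lemma}\label{separate}
If $X=X_{a_1}+\dots+X_{a_k}$ is light, where the $a_i$ are harmonic of order $i$ and have bounded norms, then each $X_{a_i}$ is light.
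\end{lemma}

\begin{proof}
Let $\mathcal LF(\pi)=n^{-1}\sum_\tau(F(\pi\tau)-F(\pi))$, where $\tau$ runs over all transpositions. If $a$ is harmonic of order $i$, then $\mathcal LX_a=X_{a'}$, where
$$a'(x,y)=n^{-1}\sum_\tau\bigl(a(\tau x,y)-a(x,y)\bigr)$$
is also harmonic. Since $a$ is balanced and proper, the transpositions that exchange $x_l$ with a point outside $x$ contribute $-(n-i+1)a(x,y)$ to this sum. Only $\binom i2$ transpositions act within $x$. So $\|a'+ia\|\lesssim\|a\|/n$, and by \eqref{var} we have $\|(\mathcal L+i)X_a\|_2\lesssim\|a\|/n$.

As $\mathcal L$ is self-adjoint and negative semidefinite, it follows that
$$e^{t\mathcal L}X=\sum_ie^{-it}X_{a_i}+O(1/n)$$
in $L^2$, for $t=1,\dots,k$. Inverting a Vandermonde matrix, we see that $X_{a_i}$ is a fixed linear combination of the $e^{t\mathcal L}X$, up to $O(1/n)$. Each $e^{t\mathcal L}$ is a Markov operator that preserves the uniform measure, so $e^{t\mathcal L}X$ is light by Jensen's inequality. Finally, lightness is preserved by linear combinations and by perturbations that tend to $0$ in $L^2$.
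\end{proof}

Following \cite{BS15}, we next restrict a statistic to a cube generated by disjoint transpositions. Independently of $\pi$, choose uniformly at random a set $R$ of $m=\lfloor n/2\rfloor$ points, and distinct {\em partners} $v'\notin R$ for the points $v\in R$. For $s\in\{\pm1\}^R$, let $\tau_s$ be the product of the transpositions $(v\,v')$ with $s_v=-1$. Then $\pi\tau_s$ is uniformly distributed for each $s$.

For a function $F$ on $S_n$, let $\hat F$ be the array of degree $i$ coefficients of $s\mapsto F(\pi\tau_s)$, as in Lemma \ref{cube}. If $F$ has degree at most $i$, then so does this polynomial.

Suppose that $X$ has degree at most $i$, and that its kernel of order $i$ is $a$. For $x\subset R$, write $x^I$ for $x$ with the entries in $I$ replaced by their partners. Only the tuples that meet each of the pairs $\{x_l,x_l'\}$ contribute to $\hat X(x)$, and so
\begin{equation}\label{top}
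\hat X(x)=i!\,2^{-i}n^{i/2}\sum_{I,J\subset[i]}(-1)^{|I|+|J|}a(x^I,\pi x^J).
\end{equation}
We compare $\hat X$ with the {\em profile} of $a$, by which we mean the random array
$$c(x)=n^{i/2}a(x,\pi x),\qquad x\in[n]_i .$$

\begin{lemma}\label{profile}
There is $\gamma'=\gamma'_k>0$ such that the following holds. Let $a$ be a sequence of harmonic kernels of order $i\le k$ with bounded norms, and let $c$ be its profile. For fixed $\lambda\ge0$ and $t\ge1$,
\begin{align}
\E(\gamma'\|c\|-\lambda)_+^2&\le\E(|X_a|-\lambda)_+^2+o(1),\label{prof1}\\
\E(\gamma'\Phi_t(c)-\lambda)_+^2&\le2^t\,\E(|X_a|-\lambda)_+^2+o(1).\label{prof2}
\end{align}
\end{lemma}

\begin{proof}
Put $\theta=i!\,2^{-i}(m)_i/(n)_i\asymp1$. We show that
\begin{equation}\label{error}
\E[\hat X_a\mid\pi]=\theta(c+r),\qquad\text{where }\E\|r\|^2\lesssim\|a\|^2/n .
\end{equation}
The lemma then follows from Lemma \ref{cube} and Jensen's inequality, since $\|\cdot\|$ and $\Phi_t$ are seminorms and $\Phi_t(r)\le\sqrt t\,\|r\|$.

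Given that $x\subset R$, the partners of $x$ form a uniformly random tuple $z$ disjoint from $x$. The term $I=J=\emptyset$ in \eqref{top} gives $\theta c$. Fix another pair $(I,J)$, and let $x$ be uniformly random. Let $z,\tilde z$ be conditionally independent choices of partners, and let $\alpha,\tilde\alpha$ be the corresponding values of $a(x^I,\pi x^J)$. Then
$$\E\bigl(\E[\alpha\mid\pi,x]^2\bigr)=\E\alpha\tilde\alpha,$$
so it suffices to show that $|\E\alpha\tilde\alpha|\lesssim n^{-2i-1}\|a\|^2$.

The tuples $z$ and $\tilde z$ meet with probability $O(1/n)$. Conditional on this, the arguments of $\alpha$ and $\tilde\alpha$ are each uniform on $[n]_i\times[n]_i$, so Cauchy--Schwarz gives the required bound for this event.

Conditional on $z$ and $\tilde z$ being disjoint, the $3i$ rows $x,z,\tilde z$ and their $3i$ images under $\pi$ form independent uniform tuples. Suppose that $l\in I$; if $I$ is empty we take $l\in J$ and use the column $\pi z_l$ instead. The row $z_l$ does not occur in $\tilde\alpha$, and we average over it, keeping the other rows and all the columns fixed. Since $a$ is balanced, the average of $\alpha$ is $O(1/n)$ times a sum of fewer than $3i$ values of $a$. The argument of each of these either has a repeated entry or is uniformly distributed. Cauchy--Schwarz again gives the required bound.
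\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{proofs1}

The main step is the necessity of \eqref{L}. The idea is that if one rare coincidence can have a large effect, then $t$ disjoint ones occur together with probability at least $t^{-Ct}$. By \eqref{prof2}, this makes the statistic of order $t$ too often for it to be light.

\begin{lemma}\label{necessary}
Let $a$ be a sequence of harmonic kernels of order $i$ with $\|a\|^2\le2$ and $\iota(a)\to0$. If $X_a$ is light, then $a$ satisfies \eqref{L}.
\end{lemma}

\begin{proof}
Fix $1\le j\le i$, and write $x=(x',x'')$, where $x'$ consists of the first $j$ entries. Put
$$Q=\|c\|^2,\qquad Q(x')=\sum_{x''}c(x',x'')^2,\qquad B(x')=b_a(x',\pi x').$$
Given $\delta>0$, call $x'$ {\em weak} if $Q(x')\le\delta B(x')$. Note that
\begin{equation}\label{sumB}
\E\sum_{x'}B(x')=\frac{n^j}{(n)_j}\|a\|^2\le3
\end{equation}
for large $n$.

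We first show that the loads are tight. If $B(x')>K$ and $x'$ is not weak, then $Q\ge Q(x')>\delta K$. So by \eqref{sumB},
$$\sum_{x,y}a(x,y)^2\one(b_a(x',y')>K)\le\E\sum_{x'}Q(x')\one(B(x')>K)\le3\delta+\E\,Q\one(Q>\delta K).$$
By \eqref{prof1} and lightness, $\limsup_n\E\,Q\one(Q>K')\to0$ as $K'\to\infty$. Taking $\delta=K^{-1/2}$, and using symmetry to cover all sets of slots, we obtain
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_{n\to\infty}\sum_{x,y}a(x,y)^2\one(b^*_a(x,y)>K)=0 .
\end{equation}

Now suppose that \eqref{L} fails. By \eqref{tight}, after passing to a subsequence, there are $j$ and constants $\eps,\eta>0$ and $K\ge2$ such that
$$\phi(x,y)=a(x,y)\,\one\bigl(b_a(x',y')>\eps,\ b^*_a(x,y)\le K\bigr)$$
satisfies $\nu:=\|\phi\|^2\ge\eta$. Also $\beta(\phi)\le K$. Take $\delta=\eta/8$ in the definition of weak, and put
$$q(x)=n^i\phi(x,\pi x)^2\le c(x)^2,\qquad Y=\sum_xq(x).$$

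Fix a large integer $t$, and let
$$T=\sum q(x^1)\cdots q(x^t),$$
where the sum is over sequences of $t$ pairwise disjoint tuples. Then $\E T$ is $n^{it}/(n)_{it}$ times the sum of $\prod_l\phi(x^l,y^l)^2$ over all choices with disjoint rows and disjoint columns. Since $\iota(a)\to0$, the choices excluded by this restriction have total weight $o(1)$. Therefore
\begin{equation}\label{ET}
\E T=\nu^t+o(1).
\end{equation}

Let $T_l$ be the part of $T$ in which $(x^l)'$ is weak. If $x'$ is weak, then $\sum_{x''}q(x',x'')\le\delta B(x')$. We sum this bound over all $x'$ disjoint from the other $t-1$ tuples, and take expectations. This gives
\begin{equation}\label{ETl}
\E T_l\le(1+o(1))\,\delta\|a\|^2\nu^{t-1}\le\nu^t/4+o(1).
\end{equation}
The terms of $T$ in which more than $t/2$ of the $(x^l)'$ are weak sum to at most $(2/t)\sum_lT_l$. Let $T^*$ be the sum of the other terms. By \eqref{ET} and \eqref{ETl}, we have $\E T^*\ge\eta^t/3$ for large $n$.

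If $q(x)>0$ and $x'$ is not weak, then
$$\sum_{z:\,z_1=x_1}c(z)^2\ge Q(x')>\delta\eps .$$
So $T^*$ vanishes outside the event $\mathcal E$ that $\Phi_t(c)\ge t\sqrt{\delta\eps}/2$. As $T^*\le Y^t$, Cauchy--Schwarz and Lemma \ref{cond} give
$$\P(\mathcal E)\ge\frac{(\E T^*)^2}{\E Y^{2t}}\ge\frac{\eta^{2t}}{9\,((2it+2)^iK)^{2t}}\ge t^{-C_1t}$$
for large $n$, where $C_1$ does not depend on $t$.

Finally, apply \eqref{prof2} with $\lambda=\gamma't\sqrt{\delta\eps}/4$. We get
$$\limsup_{n\to\infty}\E(|X_a|-\lambda)_+^2\ge2^{-t}\lambda^2t^{-C_1t}.$$
Since $\lambda$ is a fixed multiple of $t$, this contradicts lightness when $t$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By \eqref{var}, we have $\sum_ii!\|a_i\|^2\to1$.

If (a) holds then, as $\E X^2=1$, the variables $X^2$ are uniformly integrable. So $\E(|X|-\lambda)_+^2$ converges to its value for a standard normal variable, and (b) follows.

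Suppose that (b) holds. By Lemma \ref{separate} each $X_{a_i}$ is light, and by Lemma \ref{necessary} each $a_i$ satisfies \eqref{L}. If \eqref{S} fails, pass to a subsequence along which $\|a_i\|_{(j)}\ge\delta>0$ and $X_{a_i}$ converges in distribution, say to $\xi$. By Theorem \ref{gauss}, $Z_{a_i}$ also converges to $\xi$, and by (G1) so do its moments. Then (G4) gives $\|\xi\|_p\gtrsim\delta p$ for all $p\ge2$. On the other hand, lightness shows that the tails of $\xi$ decay faster than any exponential, so $\|\xi\|_p=o(p)$. This contradiction proves (c).

Finally, suppose that (c) holds. Along any subsequence on which the norms $\|a_i\|$ converge, (G3) shows that $\sum_iZ_{a_i}\to N(0,1)$. Now (a) follows from Theorem \ref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{levels}, the kernel $a_i$ of the standardized intersection is a multiple of $w_i\otimes u_i$, and by \eqref{var} we have $\|a_i\|\asymp\sigma_i/\sigma$ for large $n$. If $i$ is not significant, then $\|a_i\|\to0$, so $\iota(a_i)\to0$ and both \eqref{L} and \eqref{S} hold.

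Suppose that $i$ is significant. The hypothesis on single vertices says that $\iota(a_i)\to0$. Choose $(x,y)$ with probability proportional to $a_i(x,y)^2$, and let $J$ be a set of $j$ slots. The sets $A,B$ underlying $x_J,y_J$ are independent, with distributions $\mu_{w_i},\mu_{u_i}$, and
$$b_{a_i}(x_J,y_J)\asymp\|a_i\|^2\,n^j\mu_{w_i}(A)\mu_{u_i}(B).$$
So \eqref{L} is equivalent to (i). The matrix defining $\|a_i\|_{(j)}$ is a Kronecker product, so $\|a_i\|_{(j)}\asymp\|a_i\|\lambda_j(w_i)\lambda_j(u_i)$, and \eqref{S} is equivalent to (ii). The result now follows from Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{designs}]
The weighting $w_k=\one_G-d(G)$ is harmonic, so $k$ is the only significant level. For $j<k$, the distribution $\mu_{w_k}$ on $j$-sets is uniform, and the same goes for $H$. This gives the hypothesis on single vertices, and also (i) for $j<k$. For $j=k$, the largest value of $\mu_{w_k}$ is $(1-d(G))/e(G)$, and it is attained with probability at least $1/2$. So (i) holds if and only if $n^k/(e(G)e(H))\to0$.
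\end{proof}

\section{The expected intersection}\label{proofs2}

Let $v$ be a harmonic weighting of the $i$-sets, regarded as a function on tuples, and let $x^I$ be formed from $x$ using uniformly random partners. Because $v$ is harmonic, summing over the replaced entries outside $x$ gives $(-1)^{|I|}$ times the sum over entries inside $x$. The latter sum is $|I|!\,v(x)$. Hence
\begin{equation}\label{kappa}
\E\sum_I(-1)^{|I|}v(x^I)=\kappa\,v(x),\qquad\text{where }\kappa=\sum_{I\subset[i]}\frac{|I|!}{(n-i)_{|I|}}\asymp1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{expect}]
Let $a$ be a multiple of $w_i\otimes u_i$, where $i\ge1$, and let $c$ be its profile. Let $X$ be the sum of $X_a$ and any function of degree less than $i$. We shall prove that
\begin{equation}\label{chain}
\E|X_a|\lesssim\E\|c\|\lesssim N(a)\lesssim\E|X| .
\end{equation}
This suffices. Indeed, \eqref{chain} shows that the top term of \eqref{levels} has expected modulus $O(\E|\langle w_\pi,u\rangle|)$. Subtracting this term and repeating, we get the same bound for every term. By the triangle inequality, $\E|\langle w_\pi,u\rangle|$ therefore has the order of the sum of the expected moduli of the terms. The $i$th term is $X_a$ with $a\asymp n^{k-3i/2}\,w_i\otimes u_i$, so \eqref{chain} with $X=X_a$ gives both formulae.

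For the first inequality in \eqref{chain}, let $F={\rm sign}(X_a)$. Substituting $\pi\tau_s$ for $\pi$, and then using \eqref{kappa} for $u_i$, we find that
\begin{align*}
\E\sum_xc(x)\hat F(x)&=\E\Bigl[F(\pi)\sum_{x\subset R}2^{-i}n^{i/2}\sum_J(-1)^{|J|}a(x,\pi x^J)\Bigr]\\
&=2^{-i}\kappa\,\frac{(m)_i}{(n)_i}\,\E|X_a| .
\end{align*}
By Parseval's identity $\|\hat F\|^2\le i!$, so the left-hand side is $O(\E\|c\|)$.

For the second inequality, let $\xi=c/\|c\|$ (or $0$ if $c=0$), and define a proper kernel by
$$\phi(x,y)=n^{-i/2}\,\E[\xi(x)\mid\pi x=y].$$
Then $\E\|c\|=\E\langle c,\xi\rangle=n^i\langle a,\phi\rangle/(n)_i$. For any set $J$ of $j\ge0$ slots, Jensen's inequality gives
$$b_\phi(x_J,y_J)\le n^{j-i}(n)_i\,\E\Bigl[\one(\pi x_J=y_J)\sum_{x_{J^c}}\xi(x)^2\Bigr]\le\frac{n^{j-i}(n)_i}{(n)_j}\le1 .$$
So $\langle a,\phi\rangle\le N(a)$.

For the third inequality, let $\phi$ attain $N(a)$, and put $\psi(x)=n^{i/2}\phi(x,\pi x)$. By \eqref{hyper} and Cauchy--Schwarz,
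$$\E|X|\gtrsim\E\|\hat X\|\ge\sum_x\E\frac{|\hat X(x)\psi(x)|}{\|\psi\|},$$
where $0/0$ is read as $0$. Fix $x$, and condition on $x\subset R$, on the partners of $x$, and on the values of $\pi$ at these $2i$ points. By \eqref{top}, this determines the numerator. By Lemma \ref{cond}, the conditional expectation of $\|\psi\|^2$ is $O(1)$. So when the numerator is nonzero, Jensen's inequality shows that the conditional expectation of $1/\|\psi\|$ is bounded below. Hence
$$\E|X|\gtrsim\sum_x\E\,\hat X(x)\psi(x).$$
Given $x\subset R$ and $\pi x=y$, the partners of $x$ and their images are independent and uniform. So \eqref{top}, and \eqref{kappa} applied to both $w_i$ and $u_i$, show that the right-hand side equals
$$i!\,2^{-i}\kappa^2\,\frac{(m)_i}{(n)_i}\,\frac{n^i}{(n)_i}\,\langle a,\phi\rangle\asymp N(a).$$
This completes the proof of \eqref{chain}.
\end{proof}

\section{Further questions}\label{conc}

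Our results say when a random intersection is normal, and how large it is on average. Several finer questions are left open.

\begin{itemize}
\item The proofs give no rate of convergence. Is there a Berry--Esseen bound that is polynomial in the largest load and the norms $\|a_i\|_{(j)}$? For $k=1$, Bolthausen \cite{B84} proved a sharp bound.
\item What are the possible limit laws when \eqref{L} fails? For $k\ge2$, a rare coincidence can make a previously negligible vertex important, and a description would have to take this into account.
\item We have normalized by the standard deviation. When is there some smaller normalization that gives a normal limit? The norm $N$ of Theorem \ref{expect} is a natural candidate for the scale.
\item For unweighted hypergraphs the intersection is an integer. When does it satisfy a local limit theorem?
\item How fast can $k$ grow with $n$ before Theorem \ref{main} fails?
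\end{itemize}

\end{document}
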